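# Outliers of deformed Wigner matrices beyond the fourth moment: a transition at tail index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the eigenvalues created by a supercritical spike of a Wigner matrix. The multiplicity and the eigenvectors of the spike are arbitrary, and the entries may have power-law densities of any tail index α > 3. We obtain a necessary and sufficient condition for universality, and new stable limit laws. The exponent 3 is sharp: for smooth laws of index 2 < α < 3, no eigenvector has a non-vanishing overlap with the spike.

## 1. Results

### 1.1 The model

Let $W$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with independent entries on and above the diagonal. The entries above the diagonal are copies of $X$, where $\mathbb EX=0$, $\mathbb E|X|^2=1$, and $\mathbb EX^2=0$ if $\beta=2$. The diagonal entries are copies of a centered real variable $X_0$ of finite variance. These laws do not depend on $N$. Put
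$$M=W/\sqrt N+A,$$
where $A$ is deterministic, of the same symmetry type and of fixed rank, with nonzero eigenvalues independent of $N$.

Let $\theta>1$ be an eigenvalue of $A$ of multiplicity $k$, and let $V$ be an $N\times k$ matrix of orthonormal eigenvectors for $\theta$. Set
$$\rho=\theta+\theta^{-1},\qquad c_\theta=\frac{\theta^2}{\theta^2-1},\qquad \omega_i=(VV^*)_{ii}.$$
We write $\lambda_a(\cdot)$ for the $a$-th largest eigenvalue.

### 1.2 Previous results

- Capitaine, Donati-Martin and Féral [CDF, Theorems 3.2–3.4] found the fluctuations of the $k$ outliers near $\rho$ for symmetric laws satisfying a Poincaré inequality. Their eigenvectors have $o(\sqrt N)$ nonzero coordinates and are either finitely supported or delocalized. For $k=1$ they gave the universality criterion $\max_i\omega_i\to0$.
- Pizzo, Renfrew and Soshnikov [PRS] treated finitely supported $V$, and Renfrew and Soshnikov [RS] treated all $V$ with $\max_i\omega_i\to0$. Both results hold under a finite fourth moment (see [RS]).
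- Knowles and Yin [KY1] treated arbitrary $V$ for entries with subexponential decay. They also cover near-critical spikes and joint laws of different spikes, which we do not consider.

Later extensions such as [GLZ, BCH] concern variance profiles.

The fourth moment has been regarded as optimal [KY1, §1], because for tail index $\alpha<4$ the extreme eigenvalues come from large entries of $W$ [ABP]. Diaconu [D] studied the largest eigenvalue of deformed matrices with $\alpha\le4$, taking the spike as large as the largest entry when $\alpha<4$. For a spike of fixed size and $2<\alpha<4$, the outlier has to be found among many spurious eigenvalues. I know of no earlier result on its existence or fluctuations.

### 1.3 New results

Our tail condition is
$$\Delta(x):=x^4\,\mathbb E\frac{\mathbf 1\{|X|\ge x/2\}}{1+\big||X|-x\big|}\longrightarrow0\qquad(x\to\infty).\tag{T}$$
It holds if $x^4\mathbb P(|X|>x)\to0$, hence for every law with a finite fourth moment. It also holds if $x^4\log x\cdot\mathbb P(x\le|X|\le x+1)\to0$. It implies $x^3\mathbb P(|X|>x)\to0$.

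Let $m^{(3)}$ be the matrix with zero diagonal and off-diagonal entries $\mathbb E[|W_{ij}|^2W_{ij};\,|W_{ij}|\le\sqrt N]$. Define
$$L_N=V^*WV+\frac1{\theta\sqrt N}V^*\operatorname{diag}\Big(\sum_{j\ne i}(|W_{ij}|^2-1)\Big)_iV+\frac{V^*m^{(3)}V}{\theta^2N}.$$
For a Hermitian $k\times k$ matrix $C$ (real if $\beta=1$), define
$$\sigma_N^2(C)=\frac2\beta\Big(\frac{\operatorname{Tr}C^2}{\theta^2-1}-\frac1{\theta^2}\sum_i(VCV^*)_{ii}^2\Big).$$

In any orthonormal eigenbasis of $M$, let $u_1,\dots,u_k$ be the vectors with the $k$ largest values of $\|V^*u\|$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_k$ be their eigenvalues.

**Theorem 1.** Assume (T), and let $V$ be arbitrary.

(a) In probability, $\hat\lambda_a\to\rho$ and $\|V^*u_a\|^2\to1-\theta^{-2}$ for $a\le k$, while the maximum of $\|V^*u\|$ over the other basis vectors tends to $0$. Moreover, $\sqrt N$ times the distance from $\{\hat\lambda_a\}$ to the other $N-k$ eigenvalues tends to infinity.

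(b) There are random Hermitian $k\times k$ matrices $Y_N$, on an enlarged probability space, such that
$$c_\theta\sqrt N(\hat\lambda_a-\rho)=\lambda_a(L_N+Y_N)+o_{\mathbb P}(1),\qquad a\le k.$$
They are asymptotically Gaussian and independent of $L_N$: for all bounded deterministic sequences $C,C'$,
$$\mathbb E\,e^{\mathrm i\operatorname{Tr}CY_N+\mathrm i\operatorname{Tr}C'L_N}=e^{-\sigma_N^2(C)/2}\,\mathbb E\,e^{\mathrm i\operatorname{Tr}C'L_N}+o(1).$$

Thus the problem reduces to $L_N$, an explicit sum of independent terms, which need not be tight. Under a finite fourth moment, exactly $k$ eigenvalues tend to $\rho$ [RS, Theorem 1.1], so the $\hat\lambda_a$ are the usual outliers. Even in that case, Theorem 1 removes the restrictions on $V$ in [CDF, PRS, RS].

**Theorem 2.** Let $\beta=1$ and $\mathbb E|X|^{p}<\infty$ for some $p>2$. Suppose that $X$ and $X_0$ have positive $C^2$ densities whose logarithms have second derivatives bounded below. Suppose that the density $f$ of $X$ satisfies
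$$x^4f(x)/\log^2|x|\to\infty\qquad(|x|\to\infty).$$
Then, for any deterministic unit vectors $v=v_N$, the maximum of $|\langle u,v\rangle|$ over all unit eigenvectors $u$ of $M$ tends to $0$ in probability.

The two theorems locate the transition at density $x^{-4}$, up to logarithmic factors. For Student entries with $\alpha$ degrees of freedom, Theorem 1 applies if $\alpha>3$ and Theorem 2 applies if $2<\alpha<3$. The critical case $\alpha=3$ is left open.

**Corollary 3 (universality criterion).** Assume (T), let $X$ be symmetric, and put $\psi(y)=\min(y,y^2)$. If
$$N\sum_i\mathbb E\,\psi\big(\omega_i|X|^2/\sqrt N\big)\to0,\tag{U}$$
then $(c_\theta\sqrt N(\hat\lambda_a-\rho))_{a\le k}$ converges in law to the eigenvalues of a $k\times k$ GOE/GUE matrix with off-diagonal variance $c_\theta$. If $X_0$ is neither Gaussian nor constant, then (U) is also necessary.

If $\mathbb E|X|^4<\infty$, condition (U) is equivalent to $\max_i\omega_i\to0$. In general it is stronger.

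**Corollary 4 (stable limits).** Assume (T), let $k=1$, and let $X$ be symmetric with $\mathbb P(|X|>x)\sim cx^{-\alpha}$, $3<\alpha<4$. Let $\mathcal S$ be the $\alpha/2$-stable limit of $n^{-2/\alpha}\sum_{l\le n}(|X_l|^2-1)$, where the $X_l$ are independent copies of $X$. Put
$$s_N=N^{-1/2}\Big(\sum_{i<j}(\omega_i+\omega_j)^{\alpha/2}\Big)^{2/\alpha}\asymp N^{2/\alpha-1/2}\|V\|_{\ell^\alpha}^2.$$

- If $s_N\to s<\infty$, then $c_\theta\sqrt N(\hat\lambda_1-\rho)\Rightarrow\mathcal N(0,2c_\theta/\beta)+s\mathcal S/\theta$, with independent summands.
- If $s_N\to\infty$, then $c_\theta\sqrt N(\hat\lambda_1-\rho)/s_N\Rightarrow\mathcal S/\theta$.

For a vector spread evenly over $n$ coordinates, the change from stable to Gaussian fluctuations occurs at $n\asymp N^{(4-\alpha)/(2\alpha-4)}$.

**Notation.** We write $\lesssim$ for inequality up to a constant independent of $N$, and "w.h.p." for "with probability tending to one". Let $g(z)=\int(z-x)^{-1}d\mu_{sc}(x)$ and $g=g(\rho)=1/\theta$, so that $g'(\rho)=-1/(\theta^2-1)$. Fix a small $\delta>0$ such that $\rho>2+8\delta$, and $g(E)\ne1/\theta'$ whenever $|E-\rho|\le2\delta$ and $\theta'\ne\theta$ is a nonzero eigenvalue of $A$.

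## 2. Matrices with entries of size $o(\sqrt N)$

Fix $\varepsilon=\varepsilon_N\to0$ with $\varepsilon\ge N^{-1/4}$, and put $\eta=\varepsilon/\sqrt N$. In this section $W$ denotes an *admissible* matrix, which means the following.

- The entries $W_e$, for $e=(i,j)$ with $i\le j$, are independent, centered and bounded by $2\varepsilon\sqrt N$.
- The diagonal entries have bounded variance.
- The off-diagonal entries have the same second moments as $X$, and $\mathbb P(|W_e|>s)\lesssim s^{-3}$.

All estimates are uniform over such matrices. For off-diagonal $e$,
$$\mathbb E|W_e|^3\lesssim\log N,\qquad\mathbb E|W_e|^4\lesssim N\eta.\tag1$$
Put $H=W/\sqrt N$.

We use the following consequence of [BBK, Theorem 2.7] and the concentration inequality stated just before it.

**(N)** Let $Q$ be Hermitian with independent centered entries, $\mathbb E|Q_{ij}|^2\le1/N$ and $|Q_{ij}|\lesssim N^{-c}$ for some $c>0$. Then $\mathbb P(\|Q\|>2+\delta')=O(N^{-D})$ for all $\delta',D>0$.

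**Lemma 5.** For every $D$, $\mathbb P(\|H\|>2+\delta)=O(N^{-D})$. Of the second moments, this uses only $\mathbb E|W_e|^2\le1$ off the diagonal.

*Proof.* The diagonal of $H$ has norm at most $2\varepsilon$. Split the other entries of $W$ at $N^{2/5}$. Apply (N) to the centered small part; its mean contributes $O(N^{-3/10})$ to $\|H\|$. The probability that some row has $n$ entries above $N^{2/5}$ is $O(N^{1-n/5})$. Otherwise these entries contribute at most $2n\varepsilon$. Take $n$ large and fixed. ∎

Let $G(z)=(z-H)^{-1}\mathbf 1\{\|H\|\le2+2\delta\}$, for $z$ in a fixed compact subset of $\mathbb C\setminus[-2-3\delta,2+3\delta]$. A superscript $e$ means that entry $e$ and its transpose are set to zero. Changing one entry changes $\|H\|$ by $o(1)$. So the resolvent identities below hold outside an event of probability $O(N^{-D})$. All our variables are polynomially bounded, and we omit the contribution of this event.

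Let $V$ be any deterministic matrix with a bounded number of unit columns. With a subscript $i$ denoting the $i$-th row, put
$$p_i^2=|(GV)_i|^2+|(G^*V)_i|^2,\qquad \pi_e=(p_i^e)^2+(p_j^e)^2.$$
The identity $G-G^e=G(H-H^e)G^e$ gives
$$\|G-G^e\|\lesssim|H_e|,\qquad\|(G-G^e)V\|\lesssim|H_e|\pi_e^{1/2},\qquad\pi_e\asymp p_i^2+p_j^2,\tag2$$
and likewise for $G^*$. In particular $\sum_ip_i^2\lesssim1$, $\pi_e\lesssim1$ and $\sum_e\pi_e\lesssim N$.

**Lemma 6.** For deterministic unit vectors $u,v$,
$$\mathbb E|u^*(G(z)-g(z))v|^2\lesssim\eta,\qquad\sum_i\mathbb E\big|((G(z)-g(z))v)_i\big|^4\lesssim\eta.$$

*Proof.* Take $V=(u,v)$ and $F=u^*Gv$. Off the diagonal,
$$|F-F^e|\lesssim|H_e|p_i^ep_j^e+|H_e|^2\pi_e,\qquad p_i^ep_j^e\lesssim p_ip_j+|H_e|\pi_e.$$
The second bound gives $\sum_e\mathbb E(p_i^ep_j^e)^2\lesssim1$. On the diagonal, $|F-F^e|\lesssim|H_e|\pi_e$. The Efron–Stein inequality and (1) therefore give $\operatorname{Var}F\le\sum_e\mathbb E|F-F^e|^2\lesssim\eta$.

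For the mean, expand $(Gv)_j$ to first order in $H_{ij}$, take expectations, and remove the superscripts using (2). For $i\ne j$ this gives
$$\mathbb EH_{ij}(Gv)_j=\frac1N\mathbb E\big[G_{jj}(Gv)_i+(2-\beta)G_{ji}(Gv)_j\big]+O\Big(\frac{\log N}{N^{3/2}}\mathbb E(p_i+p_j)\Big).$$
For $i=j$ the left side is $O(\mathbb Ep_i/N)$. Multiply by $\bar u_i$ and sum, using $\sum_{i,j}|u_i|(p_i+p_j)\lesssim N$. The term containing $2-\beta$ sums to $O(1/N)$. With $m=N^{-1}\mathbb E\operatorname{Tr}G$, the variance bound yields
$$(z-m)\mathbb EF=u^*v+O(N^{-1/2}\log N).$$
Averaging over coordinate vectors $u=v$ gives $(m-g(z))(m-1/g(z))=O(N^{-1/2}\log N)$. The semicircle law selects the root $g(z)$. Hence $\mathbb EF=g(z)u^*v+O(N^{-1/2}\log N)$, which proves the first claim.

Let $G^{(i)}$ be the resolvent of the minor without index $i$. Schur's formula reads
$$(Gv)_i=G_{ii}\Big(v_i+\sum_{j\ne i}H_{ij}(G^{(i)}v)_j\Big).$$
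By independence and (1), the sum has fourth moment $O(\eta/N)$. Also $\mathbb E|G_{ii}-g(z)|^4\lesssim\eta$ by the first claim. The second claim follows. ∎

From now on $z=\rho$, and $V$ is as in §1. For bounded Hermitian $C$, put $K=VCV^*$ and $\hat x=x(1+g^2|x|^2/N)$. Define
$$\phi^C_{ij}(x)=2\operatorname{Re}(g^2K_{ji}\hat x)+\frac{g^3(K_{ii}+K_{jj})}{\sqrt N}|x|^2\quad(i<j),\qquad\phi^C_{ii}(x)=g^2K_{ii}x,$$
$$Z_C(W)=\sqrt N\operatorname{Tr}K(G-g),\qquad\Lambda_C(W)=\sum_e\phi^C_e(W_e)-\frac{g^3(N-1)}{\sqrt N}\operatorname{Tr}C.$$

**Proposition 7.** For admissible $W,\tilde W$ and bounded $C,C'$,
$$\mathbb Ee^{\mathrm i(Z_C-\Lambda_C+\Lambda_{C'})(W)}\;\mathbb Ee^{\mathrm i\Lambda_C(\tilde W)}=\mathbb Ee^{\mathrm iZ_C(\tilde W)}\;\mathbb Ee^{\mathrm i\Lambda_{C'}(W)}+o(1).$$

*Proof.* We use Lindeberg's method with Bernoulli interpolation, as in [KY2]. Take $W$ and $\tilde W$ independent. Independently for each $e$, let $W^t_e$ equal $W_e$ with probability $t$ and $\tilde W_e$ otherwise. Then $W^t$ is admissible, and $H,G$ now refer to it. Put
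$$S=(Z_C-\Lambda_C)(W^t)+\Lambda_{C'}(W)+\Lambda_C(\tilde W).$$
The two products in the proposition are the values of $\mathbb Ee^{\mathrm iS}$ at $t=1$ and $t=0$. We show that its derivative is $o(1)$, uniformly in $t$.

Let $S^e$ be $S$ with $W_e=\tilde W_e=0$. Let $r_e(x)$ be the change in $(Z_C-\Lambda_C)(W^t)$ when entry $e$ goes from $0$ to $x$. Then
$$\frac d{dt}\mathbb Ee^{\mathrm iS}=\sum_e\mathbb E\Big[e^{\mathrm iS^e}\Theta_e\big(e^{\mathrm ir_e(W_e)}-e^{\mathrm ir_e(\tilde W_e)}\big)\Big],\qquad\Theta_e=e^{\mathrm i\phi_e^{C'}(W_e)+\mathrm i\phi_e^C(\tilde W_e)}.\tag3$$
In Steps 1–4, $e$ is off-diagonal, and $\|\xi\|_q^q=\sum_e\mathbb E|\xi_e|^q$ for an array $\xi$.

*Step 1: expansion.* Let $P=GKG$. Expanding the resolvent to third order in $x$ gives $r_e=\ell_e+q_e+\mathrm{err}_e$, where
$$\ell_e(x)=2\operatorname{Re}(\xi_e\hat x),\qquad\xi_e=P^e_{ji}-g^2K_{ji},$$
$$q_e(x)=N^{-1/2}\big[|x|^2(d_{ij}+d_{ji})+2\operatorname{Re}(x^2G^e_{ji}P^e_{ji})\big],\qquad d_{ij}=P^e_{ii}G^e_{jj}-g^3K_{ii},$$
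$$|\mathrm{err}_e(x)|\lesssim\frac{|x|^3}N\Big(\pi_e|G^e_{ij}|+|P^e_{ji}|\,|G^e_{ii}G^e_{jj}-g^2|\Big)+\frac{|x|^4}{N^{3/2}}\pi_e.$$
Here we used that the only cubic term without a factor $G^e_{ij}$ or $G^e_{ji}$ is $2N^{-1}|x|^2G^e_{ii}G^e_{jj}\operatorname{Re}(xP^e_{ji})$. Note that $|q_e(x)|\lesssim\zeta_e|x|^2$, where
$$\zeta_e=N^{-1/2}(|d_{ij}|+|d_{ji}|+|P^e_{ji}|).$$

*Step 2: the coefficients.* Put $v_i=|V_i|$, $w_i=|((G-g)V)_i|$ and $\xi^\circ_e=P_{ji}-g^2K_{ji}$. For all $i,j$,
$$|P_{ji}-g^2K_{ji}|\lesssim w_iv_j+v_iw_j+w_iw_j.$$
We have $\sum_i(v_i^2+w_i^2)\lesssim1$. Lemma 6 gives $\mathbb Ew_i^2\lesssim\eta$ and $\sum_i\mathbb Ew_i^4\lesssim\eta$. Hence
$$\|\xi^\circ\|_2\lesssim1,\qquad\|\xi^\circ\|_4^4\lesssim\eta,\qquad\sum_i\mathbb E|P_{ii}-g^2K_{ii}|^2\lesssim\eta.\tag4$$
By (2), the entries of $P-P^e$ with indices in $\{i,j\}$ are $O(|H_e|\pi_e)$. Moreover, $\sum_e\mathbb E|H_e|^2\pi_e^2\lesssim1$ and $\sum_e\mathbb E|H_e|^4\pi_e^4\lesssim\eta$. Together with $\mathbb E|G^e_{jj}-g|^2\lesssim\eta$, this gives
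$$\|\xi\|_2\lesssim1,\qquad\|\xi\|_4^4\lesssim\eta,\qquad\|\zeta\|_2^2\lesssim\eta.\tag5$$
The rows of $G$ and $H$ have $\ell^1$ norm $O(\sqrt N)$, so $\sum_e\mathbb E\pi_e|G^e_{ij}|\lesssim\sqrt N$. By (1) and Cauchy–Schwarz, the total contribution of the terms $\mathrm{err}_e$ to (3) is
$$O\big(N^{-1/2}\log N+\eta^{1/2}\log N+\eta\sqrt N\big)=o(1).$$

*Step 3: nonlinear terms.* Write
$$e^{\mathrm i(\ell+q)}=1+\mathrm i\ell+(\mathrm iq-\ell^2/2)+O(|\ell|^3+|\ell q|+q^2).$$
The constant term cancels in (3). The remainder contributes at most a constant times
$$\big(\|\xi\|_2\|\xi\|_4^2+\|\xi\|_2\|\zeta\|_2\big)\log N+N\eta\|\zeta\|_2^2\lesssim\eta^{1/2}\log N+\varepsilon^2.$$
Given the other entries, $\mathrm iq_e-\ell_e^2/2$ has the same mean at $W_e$ and at $\tilde W_e$, up to $O(\eta|\xi_e|^2)$. In this term we may therefore replace $\Theta_e$ by $\Theta_e-1$.

Put $a_e=v_iv_j$, $b_e=(v_i^2+v_j^2)/\sqrt N$ and $X_e=|W_e|+|\tilde W_e|$. Then $\|a\|_2+\|b\|_2\lesssim1$ and $\|b\|_1\lesssim\sqrt N$. Since $|\Theta_e-1|\lesssim a_eX_e+\min(1,b_eX_e^2)$, the tail bound gives
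$$\mathbb E|\Theta_e-1|X_e\lesssim a_e+b_e\log N,\qquad\mathbb E|\Theta_e-1|X_e^2\lesssim a_e\log N+\sqrt{b_e}.\tag6$$
So the contribution of $\mathrm iq-\ell^2/2$ is at most a constant times
$$\eta+(\|\zeta\|_2+\|\xi\|_4^2)(\log N+N^{1/4})\lesssim\sqrt\varepsilon.$$

*Step 4: the linear term.* Averaging $\mathrm i\Theta_e(\ell_e(W_e)-\ell_e(\tilde W_e))$ over $W_e,\tilde W_e$ gives $c_e\xi_e+c'_e\bar\xi_e$, with deterministic coefficients. By (6) and $\mathbb E\hat W_e=O(N^{-1}\log N)$, we have $\|c\|_2+\|c'\|_2\lesssim\log N$. We show that $\sum_ec_e\mathbb E[e^{\mathrm iS^e}\xi_e]\to0$. The conjugate term is treated in the same way.

The mean of $\xi_e^\circ-\xi_e$ over entry $e$ is $O(\pi_e/N)$, because its linear part is centered. So replacing $\xi_e$ by $\xi_e^\circ$ costs $O(\|c\|_2\|\pi\|_2/N)=o(1)$.

Next, $D_e=|e^{\mathrm iS}-e^{\mathrm iS^e}|$ satisfies
$$D_e\lesssim\min(1,\gamma_eX_e),\qquad\gamma_e=a_e+|\xi_e|+(b_e+\pi_e/\sqrt N)^{1/2}.$$
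Since $\gamma_e$ is independent of $X_e$, the tail bound gives $\|D\|_4^4\lesssim\|\gamma\|_3^3\lesssim N^{1/4}$. So replacing $S^e$ by $S$ costs at most
$$\|c\|_2\|\xi^\circ\|_4\|D\|_4\lesssim N^{-1/16}\log N.$$

It remains to bound $\mathbb E|\sum_ec_e\xi_e^\circ|$. Let $Q$ be the upper triangular matrix $(c_{ij})$. The sum is a bounded linear combination of terms $v'^*Qy$, $y'^*Qv$ and $y'^*Qy$. Here $v,v'$ are columns of $V$, $y=(G-g)v$ and $y'=(G-g)v'$.

By Lemma 6, the first two types have $L^1$ norm $O(\|c\|_2\eta^{1/2})$. For the third, take a singular value decomposition $Q=\sum_ns_nf'_nf_n^*$. The numbers $\mathbb E|f_n^*y|^2+\mathbb E|f_n'^*y'|^2$ are each $O(\eta)$ and have sum $O(1)$, so their $\ell^2$ norm is $O(\eta^{1/2})$. Cauchy–Schwarz gives $\mathbb E|y'^*Qy|\lesssim\|c\|_2\eta^{1/2}\to0$.

*Step 5: the diagonal.* For $e=(i,i)$,
$$r_e(x)=\xi_ex+O(\pi_ex^2/\sqrt N),\qquad \xi_e=P^e_{ii}-g^2K_{ii}.$$
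By (2) and (4), $\sum_i\mathbb E\xi_{ii}^2\lesssim\eta$. The entries are centered, so the total contribution to (3) is at most a constant times
$$N^{-1/2}+\sum_i\mathbb E(\xi_{ii}^2+v_i^2|\xi_{ii}|)=o(1).\qquad∎$$

## 3. Proof of Theorem 1

### 3.1 Removing the large entries

Now $W$ is again the matrix of §1. By (T), we can let $\varepsilon\to0$ so slowly that, with $\tau=\varepsilon\sqrt N$,
$$\mathbb E[|X|^q;|X|>\tau]=o(N^{(q-3)/2})\quad(q=0,1,2),\qquad N\,\mathbb P(|X_0|>\tau)\to0.\tag7$$

We resample as in [A, H]. Let $W^0$ have independent entries, distributed as those of $W$ conditioned to have modulus at most $\tau$. Independently, *mark* each $e$ with probability $\mathbb P(|W_e|>\tau)$. Construct $W$ by replacing each marked entry of $W^0$ by an independent sample conditioned to have modulus above $\tau$.

By (7), w.h.p. no diagonal entry is marked and the marked pairs are disjoint. Write
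$$M=M^0+B,\qquad M^0=W^0/\sqrt N+A.$$

Off the diagonal, $W^0_e$ has mean $o(1/N)$, and its second moments differ from those of $X$ by $o(N^{-1/2})$. Center all entries. Then restore the off-diagonal second moments by a real-linear map of the form $\mathrm{Id}+o(N^{-1/2})$. This gives an admissible matrix $W^1$. Lemma 5, applied to the rescaled linear correction, shows that
$$\|W^1-W^0\|=o_{\mathbb P}(1).\tag8$$

We also have
$$\Lambda_C(W^1)=g^2\operatorname{Tr}CL_N+o_{\mathbb P}(1).\tag9$$
To see this, compare the three parts.

- The linear parts differ by $o(1)$ in $L^2$, since $\mathbb E|W_e-W_e^1|^2\to0$.
- The quadratic parts differ by $o(1)$ in $L^1$, since $\mathbb E\big||W_e|^2-|W_e^1|^2\big|=o(N^{-1/2})$ off the diagonal.
- The cubic part of $\Lambda_C(W^1)$ has variance $O(N^{-2}\mathbb E|W^1_{12}|^6)=o(1)$. Its mean is the required one up to $o(1)$, because $\mathbb E|W^1_{12}|^2W^1_{12}=m^{(3)}_{12}+o(1)$ by (7), and $\sum_{i,j}|K_{ij}|\lesssim N$.

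Let $G$ be the resolvent associated with $W^1$, and define
$$Y_N=\theta^2\sqrt N(V^*G(\rho)V-g)-L_N.$$

Let $\tilde W$ be the admissible matrix obtained in the same way from the GOE/GUE, for which w.h.p. nothing is marked. For the GOE/GUE, invariance lets us take the columns of $V$ to be coordinate vectors when computing the law of $V^*GV$. Schur's formula and the Gaussian case of [CDF, Proposition 5.5] show that $\theta^2\sqrt N(V^*GV-g)$ converges to a $k\times k$ GOE/GUE matrix of off-diagonal variance $c_\theta$. By (8),
$$\mathbb Ee^{\mathrm iZ_C(\tilde W)}=\exp\big(-g^4c_\theta\operatorname{Tr}C^2/\beta\big)+o(1).$$
By (9) and the Gaussian integral for each entry,
$$\mathbb Ee^{\mathrm i\Lambda_C(\tilde W)}=\exp\Big(-\frac{g^4}\beta\Big(\operatorname{Tr}C^2+\theta^{-2}\sum_iK_{ii}^2\Big)\Big)+o(1).$$
This quantity is bounded away from zero. Divide by it in Proposition 7, use (9), and replace $C,C'$ by $\theta^2C,\theta^2C'$. This proves the characteristic function identity in (b).

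### 3.2 The outliers of $M^0$

We use a standard fact.

**(F)** Let $Q$ and $D$ be Hermitian, with $D$ invertible, and let $U^*U=I$. For real $E\notin\operatorname{spec}Q$, the map $x\mapsto(E-Q)^{-1}Ux$ is an isomorphism from the kernel of $D^{-1}-U^*(E-Q)^{-1}U$ onto $\ker(E-Q-UDU^*)$. The ordered eigenvalues of $D^{-1}-U^*(E-Q)^{-1}U$ are continuous and strictly increasing in $E$ on intervals disjoint from $\operatorname{spec}Q$.

Write $A=UDU^*$, with $D$ diagonal and invertible and $V$ among the columns of $U$. Lemma 6 and Cauchy's formula show that $U^*G(E)U-g(E)$ and its derivative are $o_{\mathbb P}(N^{-1/4})$, uniformly for $|E-\rho|\le2\delta$.

On this interval, all but $k$ eigenvalues of $D^{-1}-U^*G(E)U$ therefore stay away from zero. By a Schur complement, the remaining $k$ agree with those of $g-V^*G(E)V$ up to a constant times the squared norm of the off-diagonal block. This error is $o_{\mathbb P}(N^{-1/2})$.

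Each of these $k$ eigenvalues vanishes exactly once, at a point $E=\rho+o_{\mathbb P}(N^{-1/4})$. At such a point,
$$V^*G(E)V=V^*G(\rho)V+g'(\rho)(E-\rho)+o_{\mathbb P}(N^{-1/2}).$$
By (F) and (8), w.h.p. $M^0$ has exactly $k$ eigenvalues $\mu_1\ge\dots\ge\mu_k$ in $[\rho-\delta,\rho+\delta]$. They tend to $\rho$, and
$$c_\theta\sqrt N(\mu_a-\rho)=\lambda_a(L_N+Y_N)+o_{\mathbb P}(1).\tag{10}$$

### 3.3 Restoring the large entries

Condition on $W^0$. We may assume that this eigenvalue count holds, that $|\mu_a-\rho|\le\delta/4$, and that $\|W^0\|\le3\sqrt N$.

Let $\Psi$ be the $N\times k$ matrix of corresponding orthonormal eigenvectors, and put
$$\mu=\operatorname{diag}(\mu_a),\qquad Q=M^0-\Psi\mu\Psi^*,\qquad R(E)=(E-Q)^{-1}.$$
For $|E-\rho|\le\delta/2$ we have $\|R(E)\|\le2/\delta$ and $R(E)\Psi=\Psi/E$.

Fix $a$ and write $R=R(\mu_a)$. For a marked pair $e=(i,j)$, let $h=B_{ij}\ne0$, and let $B_e$ be the $2\times2$ matrix with zero diagonal and off-diagonal entries $h,\bar h$. Define
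$$T_e=\big(B_e^{-1}-\operatorname{diag}(R_{ii},R_{jj})\big)^{-1}=\frac1{1-|h|^2R_{ii}R_{jj}}\begin{pmatrix}|h|^2R_{jj}&h\\\bar h&|h|^2R_{ii}\end{pmatrix}.$$
Put $t_e=\min(\|T_e\|,\sqrt N)$, where $\|T_e\|=\infty$ if the denominator vanishes. Put $t_e=0$ for unmarked $e$. Given $W^0$, the $t_e$ are independent. We claim that
$$\mathbb E[t_e\mid W^0]\le\kappa_NN^{-3/2}(1+|W_e^0|)\quad\text{for a deterministic }\kappa_N\to0.\tag{11}$$

If $R_{ii}R_{jj}>0$, put $h_0=(R_{ii}R_{jj})^{-1/2}\ge\delta/2$. When $R_{ii}R_{jj}\le0$ or $||h|-h_0|>h_0/4$, we have $t_e\lesssim|h|+|h|^2$. Since $|h|\le2|W_e|/\sqrt N$, this case contributes $o(N^{-3/2})$ by (7).

In the remaining case put $x=h_0\sqrt N$. Then $|W_e|\ge x/2$ for large $N$, and $\|T_e\|\lesssim h_0^3/||h|-h_0|$. Hence
$$t_e\lesssim\frac{\sqrt N\,h_0^3}{1+\big||W_e-W_e^0|-x\big|}\le\frac{\sqrt N\,h_0^3(1+|W_e^0|)}{1+\big||W_e|-x\big|}.$$
This case contributes $O(N^{-3/2}(1+|W^0_e|)\Delta(x)/h_0)$. So (T) proves (11).

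Each row of $W^0$ satisfies $\sum_j(1+|W_{ij}^0|)^2\lesssim N$. Therefore
$$\sum_{e\ni i}\mathbb E[t_e\mid W^0]\lesssim\kappa_N/\sqrt N\quad\text{for every }i.\tag{12}$$
In particular $\sum_et_e=o_{\mathbb P}(\sqrt N)$, so w.h.p. $t_e=\|T_e\|$ for all marked $e$.

Let $I$ be the union of the marked pairs, which we may assume disjoint. Let $\iota:\mathbb C^I\to\mathbb C^N$ be the inclusion. Let $\Gamma$ be the diagonal matrix on $\mathbb C^I$ equal to $\sqrt{t_e}$ on the pair $e$. By (12),
$$\|\Gamma\|^2=o_{\mathbb P}(\sqrt N),\qquad\|\Gamma\iota^*\Psi\|_{HS}^2=o_{\mathbb P}(N^{-1/2}).\tag{13}$$

Put $O(E)=\iota^*(R(E)-\operatorname{diag}R)\iota$. Separating indices in different pairs from indices in the same pair gives
$$\|\Gamma O(\mu_a)\Gamma\|_{HS}^2\le\sum_{i\ne j}|R_{ij}|^2\sum_{e\ni i,\ e'\ni j,\ e\ne e'}t_et_{e'}+2\Big(\sum_et_e|R_e|\Big)^2.$$
We have $\|R\|_{HS}^2\lesssim N$. So the first sum has conditional mean $O(\kappa_N^2)$, by independence and (12). Also $\sum_et_e|R_e|$ has conditional mean $O(\kappa_N)$, by (11) and Cauchy–Schwarz.

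Fix $b>0$. Since $R(E)$ is Lipschitz in $E$, (13) now gives
$$\|\Gamma O(E)\Gamma\|=o_{\mathbb P}(1)\quad\text{uniformly for }|E-\mu_a|\le b/\sqrt N.$$
The matrix $J=\bigoplus_eT_e/t_e$ has norm at most $1$. So w.h.p. the following inverse exists throughout this interval:
$$T(E):=\big((\iota^*B\iota)^{-1}-\iota^*R(E)\iota\big)^{-1}=\Gamma J\big(1-\Gamma O(E)\Gamma J\big)^{-1}\Gamma.$$
By Woodbury's identity, $(E-Q-B)^{-1}$ exists and equals $R(E)+R(E)\iota T(E)\iota^*R(E)$. With (13), this gives
$$\Psi^*(E-Q-B)^{-1}\Psi=E^{-1}+o_{\mathbb P}(N^{-1/2}),\qquad\big\|(E-Q-B)^{-1}\Psi-\Psi/E\big\|=o_{\mathbb P}(1).\tag{14}$$
These estimates hold uniformly on $\mathcal J=\bigcup_a[\mu_a-b/\sqrt N,\mu_a+b/\sqrt N]$.

Apply (F) to $M=(Q+B)+\Psi\mu\Psi^*$. On $\mathcal J$, the ordered eigenvalues of the $k\times k$ matrix in (F) are $\mu_a^{-1}-E^{-1}+o_{\mathbb P}(N^{-1/2})$. Each therefore has exactly one zero in $\mathcal J$.

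So w.h.p. $M$ has exactly $k$ eigenvalues in $\mathcal J$, located at $\mu_a+o_{\mathbb P}(N^{-1/2})$. By (14), their unit eigenvectors are within $o_{\mathbb P}(1)$ of the range of $\Psi$. Since $b$ is arbitrary, these $k$ eigenvalues have the separation property in (a).

### 3.4 The overlaps

Let $v$ be a deterministic unit vector in the range of $V$, and let $\operatorname{Im}z>0$. Lemma 6, (8) and Woodbury's identity give
$$v^*(z-M^0)^{-1}v\to(g(z)^{-1}-\theta)^{-1}$$
in probability.

The same limit holds for $M$. Indeed, let $y=(z-M^0)^{-1}v$. When the marked pairs are disjoint and off-diagonal, $\|By\|^2=\sum_{i\ne j}|B_{ij}|^2|y_j|^2$. The conditional mean of this sum given $W^0$ tends to zero by (7), and the resolvent identity applies.

The limit is the Stieltjes transform of a probability measure $\nu$. Its only atom is at $\rho$ and has mass $1-\theta^{-2}$; the rest of $\nu$ lies on $[-2,2]$. Applying this to $M^0$ gives $\|\Psi^*v\|^2\to1-\theta^{-2}$. By polarization, all squared singular values of $V^*\Psi$ have this limit. So the $k$ eigenvectors found in §3.3 satisfy $\|V^*u\|^2\to1-\theta^{-2}$.

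Finally, the measure $\sum\|V^*u\|^2\delta_\lambda$, summed over the eigenpairs of $M$, tends weakly in probability to $k\nu$. After removing these $k$ terms, the limit has no atoms. So the largest remaining weight tends to zero.

Hence w.h.p. the eigenvalues found in §3.3 are the $\hat\lambda_a$. This proves (a), and (10) completes (b). ∎

## 4. Proofs of the corollaries

Here $m^{(3)}=0$ by symmetry, and $Y_N$ is tight by Theorem 1(b). For $i<j$ put $b_e=(\omega_i+\omega_j)/(\theta\sqrt N)$, and let
$$T_N=\sum_eb_e(|W_e|^2-1).$$
Then $\operatorname{Tr}L_N=\operatorname{Tr}V^*WV+T_N$. Condition (U) is equivalent to $\sum_e\mathbb E\psi(b_e|X|^2)\to0$.

If $\max_i\omega_i\to0$, then, locally uniformly in $t$,
$$\mathbb Ee^{\mathrm it\operatorname{Tr}L_N}=\big(e^{-t^2k/\beta}+o(1)\big)\,\mathbb Ee^{\mathrm itT_N}.\tag{15}$$
To see this, put $l_e=2\operatorname{Re}((VV^*)_{ji}X)$. By symmetry and dominated convergence, the factor of entry $e$ is
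$$\mathbb E\big[\cos(tl_e)e^{\mathrm itb_e(|X|^2-1)}\big]=\big(1-\tfrac12t^2(1+o(1))\mathbb El_e^2\big)\,\mathbb Ee^{\mathrm itb_e(|X|^2-1)},$$
uniformly in $e$. Moreover $\sum_e\mathbb El_e^2\to2k/\beta$, and the diagonal entries are negligible.

**Corollary 3: sufficiency.** Condition (U) implies $\sum_i\omega_i^2\to0$. So $V^*WV$ converges to the GOE/GUE of variance $1$ by Lindeberg's theorem. Also, $Y_N$ converges to an independent GOE/GUE matrix of variance $1/(\theta^2-1)$.

The middle term of $L_N$ is a sum of the variables $|W_e|^2-1$ with matrix coefficients of norm at most $b_e$. Split $|W_e|^2$ according to whether $b_e|W_e|^2\le1$, and center both parts. By (U), the sum of the small parts tends to zero in $L^2$, and the sum of the large parts tends to zero in $L^1$.

**Corollary 3: necessity.** Take traces in Theorem 1(b). Along any subsequence on which $\sigma_N^2(I_k)$ converges, $\operatorname{Tr}L_N$ has a Gaussian limit.

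For each $i$, $\operatorname{Tr}L_N$ is the sum of $\omega_iW_{ii}$ and an independent variable. As in [CDF], Cramér's decomposition theorem forces $\max_i\omega_i\to0$, since otherwise $X_0$ would be Gaussian or constant. It follows that $\operatorname{Tr}L_N\Rightarrow\mathcal N(0,2k/\beta)$.

By (15), $\mathbb Ee^{\mathrm itT_N}\to1$ uniformly on $[0,1]$. Take continuous logarithms and use $\sum_eb_e^2\to0$. This gives
$$\sum_e\mathbb E\big[e^{\mathrm ib_e|X|^2}-1-\mathrm ib_e|X|^2\big]\to0.$$
Since $(1-\cos y)+(y-\sin y)\gtrsim\psi(y)$ for $y\ge0$, condition (U) follows. ∎

**Corollary 4.** As $t\to0$, $\log\mathbb Ee^{\mathrm it(|X|^2-1)}\sim\log\mathbb Ee^{\mathrm it\mathcal S}$. The right side is positively homogeneous of degree $\alpha/2$. Also $\max_eb_e/s_N\lesssim N^{-2/\alpha}$. Hence $\theta T_N/s_N\Rightarrow\mathcal S$.

If $s_N\to\infty$, the tight terms $V^*WV$ and $Y_N$ are negligible. If $s_N\to s<\infty$, then $\max_i\omega_i\to0$, and the claim follows from (15) and Theorem 1(b). ∎

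## 5. Proof of Theorem 2

We show that an eigenvector correlated with $v$ would resonate with so many large entries that an exact sum rule would fail. The argument is related to spectral averaging [SW] and resonant delocalization [AW]. Step 1 uses an eigenvector identity familiar from [ESY], and Step 3 is a compressible-vector argument in the style of [RV].

**A small-ball bound.** Call a probability density $F$ on $\mathbb R^d$ *$\kappa$-flat* if
$$F(x+y)F(x-y)\ge e^{-\kappa|y|^2}F(x)^2\quad\text{for all }x,y.$$
This property passes to conditional densities on affine subspaces. By Cauchy–Schwarz it also passes to orthogonal marginals. It implies $F\le(\kappa/2\pi)^{d/2}$, since
$$1=\int\tfrac12\big(F(x+y)+F(x-y)\big)dy\ge F(x)\int e^{-\kappa|y|^2/2}dy.$$

The density of $M$ is $O(N)$-flat for the Hilbert–Schmidt norm. So the projection of $M$ onto any $d$-dimensional space of symmetric matrices satisfies
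$$\mathbb P\big(\|\text{projection}\|_{HS}\le c\sqrt{d/N}\big)\le(C_0c)^d\quad\text{for all }c>0.\tag{16}$$
This also holds conditionally on the projection onto an orthogonal space. Note too that $M$ has simple spectrum almost surely.

Fix $\delta_0>0$, and suppose that $Mu=\lambda u$ with $\|u\|=1$ and $\langle u,v\rangle^2\ge\delta_0$. Constants may depend on $\delta_0$. Put $n=\lceil\log N\rceil$.

**Step 1: few eigenvalues are close to $\lambda$.** Let $(\mu_a,\psi_a)$ be the ordered eigenpairs of the compression of $M$ to $v^\perp$, and put $\xi_a=\langle\psi_a,Mv\rangle$. Apply (16) conditionally on the compression, with a small constant. W.h.p., the sum of $\xi_a^2$ over any $n$ consecutive indices is at least $cn/N$.

The eigenvector equation gives $(\lambda-\mu_a)\langle\psi_a,u\rangle=\xi_a\langle u,v\rangle$. Hence
$$\sum_a\frac{\xi_a^2}{(\lambda-\mu_a)^2}\le\frac1{\delta_0}.$$
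On each side of $\lambda$, divide the $\mu_a$ into consecutive blocks of $n$, starting at $\lambda$. Every block but the first is preceded by a full block of closer points. So the sum of $(\lambda-\mu_a)^{-2}$ outside the two first blocks is $O(N)$.

By interlacing, the eigenvalues of $M$ split into at most $2n+1$ *near* ones and a set of *far* ones satisfying
$$\sum_{\rm far}(\lambda-\lambda_a)^{-2}\le C_1N.\tag{17}$$

If $\operatorname{dist}(\lambda,[-2,2])\le2\gamma$, the semicircle law w.h.p. puts at least $c\gamma^{3/2}N$ eigenvalues within $4\gamma$ of $\lambda$. This contradicts (17) for a small fixed $\gamma$. Also $\delta_0\lambda^2\le\|Mv\|^2$, and $\|Mv\|^2$ has bounded mean.

Since $-M$ satisfies the same hypotheses, it suffices to prove the following. For each fixed $b$, the event $\Omega$ that such an eigenpair exists with $\lambda\in[2+2\gamma,b]$ has probability $o(1)$. Steps 2–4 hold on $\Omega$ outside an event of probability $o(1)$.

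**Step 2: good energies and indices.** Put $s=\frac12(C_1N)^{-1/2}$. For $E\in[\lambda,\lambda+s]$, (17) gives $\sum_{\rm far}(E-\lambda_a)^{-2}\le4C_1N$.

Delete from this interval the points within $s/(8n+4)$ of a near eigenvalue. The remaining set has measure at least $s/2$, and the integral of $\sum_{\rm near}(E-\lambda_a)^{-2}$ over it is $O(n^2/s)$. By Markov's inequality there is a set $\mathcal E$ of measure at least $s/4$ on which $R=(E-M)^{-1}$ satisfies
$$\|R\|_{HS}^2\lesssim Nn^2,\qquad\|Rv\|^2\ge\delta_0/s^2\gtrsim N.\tag{18}$$

Let $\Pi$ be the spectral projection of $M$ onto the complement of $[-3,2+\gamma]$. It has rank $o(N)$. Applying Cauchy–Schwarz separately to far and near eigenvalues gives $\operatorname{Tr}|R\Pi|=o(N)$ on $\mathcal E$.

Call an off-diagonal entry *large* if $|W_{ij}|>N^{1/2-\epsilon}$, where $\epsilon>0$ is small in terms of $p$. Call a row *light* if it has no large entry. W.h.p. all but $o(N)$ rows are light. Also, w.h.p. $W$ has norm at most $3\sqrt N$ once its large entries are set to zero. This follows from (N), because the mean of the truncated matrix and its diagonal both have norm $o(\sqrt N)$.

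For $E\in\mathcal E$, call an index $i$ *good* if row $i$ is light and
$$\|Re_i\|^2\le C_2n^2,\qquad\Pi_{ii}\le\frac12,\qquad|(R\Pi)_{ii}|\le\frac1{4(b+4)}.$$
For $C_2$ large, at most $N/4$ indices are not good. For a good index, the spectral theorem gives
$$c_3\le R_{ii}\le\gamma^{-1}+1,\qquad c_3=\frac1{4(b+4)}.\tag{19}$$

**Step 3: $Rv$ has mass on the good indices.** Fix a set $T$ of at most $N/4$ indices and a unit vector $x\in\mathbb R^T$. By (16), for small $c$,
$$\mathbb P(\|M_{T^c,T}\,x\|\le c)\le(Cc)^{3N/4}.$$
If all rows in $T^c$ are light, the submatrix of $M$ formed by these rows has norm at most $3+\|A\|$. Take a net of the unit sphere of $\mathbb R^T$ with mesh $c/(6+2\|A\|)$ and at most $(C/c)^{N/4}$ points. A union bound over the nets and all sets $T$ costs $2^N(C/c)^{N/4}(Cc)^{3N/4}$, which tends to zero for small $c$.

Thus w.h.p. $\|M_{T^c,T}\,x\|\ge c\|x\|/2$ for all such $T$ containing the non-light rows, and all $x\in\mathbb R^T$.

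Now let $T$ be the set of indices that are not good, and let $x=Rv$. Then
$$M_{T^c,T}\,x_T=(E-M_{T^c,T^c})x_{T^c}-v_{T^c}.$$
So $\|x\|\lesssim\|x_{T^c}\|+1$. By (18),
$$\sum_{i\ \rm good}(Rv)_i^2\gtrsim N.\tag{20}$$

**Step 4: resonances.** For $e=(i,j)$ with $i<j$, define
$$M_e(t)=M+t(e_ie_j^T+e_je_i^T),\qquad F_e(M)=\sum_a\langle u_a,v\rangle^2\,2|u_a(i)u_a(j)|,$$
where $u_a$ runs over an orthonormal eigenbasis of $M$.

The eigenvalue branches of $M_e(t)$ have derivatives $2u_a(i)u_a(j)$, and they are simple except at finitely many $t$. Changing variables along each branch gives
$$\int_{t_1}^{t_2}F_e(M_e(t))\,dt=\int dE\sum_{(a,t):\ t\in[t_1,t_2],\ \lambda_a(t)=E}\langle u_a(t),v\rangle^2.\tag{21}$$

Let $E\in\mathcal E$, and let $i\ne j$ be good with $|R_{ij}|\le c_3/2$. Put
$$t=\big(R_{ij}+\sqrt{R_{ii}R_{jj}}\big)^{-1},\qquad w=R\Big(\frac{e_i}{\sqrt{R_{ii}}}+\frac{e_j}{\sqrt{R_{jj}}}\Big).$$
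Direct substitution shows that $M_e(t)w=Ew$. By (19), $t$ lies in a fixed interval $[t_1,t_2]\subset(0,\infty)$. Moreover $\|w\|^2\lesssim n^2$ and $\langle w,v\rangle=y_i+y_j$, where $y_i=(Rv)_i/\sqrt{R_{ii}}$.

Summing over all good $i,j$ gives
$$\sum_{i,j\ \rm good}(y_i+y_j)^2\ge\frac{3N}2\sum_{i\ \rm good}y_i^2.$$
Each good $i$ has only $O(n^2)$ indices $j$ with $j=i$ or $|R_{ij}|>c_3/2$. Removing these pairs costs $O(n^2)\sum_{\rm good}y_i^2$. By (19) and (20), the remaining sum is $\gtrsim N^2$. Divide by $\|w\|^2\lesssim n^2$ and integrate over $\mathcal E$ in (21):
$$\sum_{e:\ \text{both rows light}}\int_{t_1}^{t_2}F_e(M_e(t))\,dt\gtrsim\frac{N^{3/2}}{n^2}.\tag{22}$$

**Step 5: the sum rule.** Call $e$ *isolated* if $W_e$ is large and neither of its two rows contains another large entry. Isolated pairs are disjoint, so
$$\sum_e\mathbf 1\{e\text{ isolated}\}F_e(M)\le\sum_a\langle u_a,v\rangle^2=1.$$

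Take expectations. In the $e$-th term, replace $W_e$ by an independent copy, which preserves the law. Given $W$, the new matrix is $M_e(t)$, where $t$ has density $\sqrt Nf(W_e+t\sqrt N)$.

Suppose both rows were light and $t\in[t_1,t_2]$. Then $e$ is isolated in the new matrix. By the hypothesis on $f$, the density of $t$ is at least $K_Nn^2N^{-3/2}$, for some deterministic $K_N\to\infty$. Therefore (22) yields
$$1\gtrsim K_N\big(\mathbb P(\Omega)-o(1)\big).$$
Hence $\mathbb P(\Omega)\to0$. ∎
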